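# Shadows and tidal charges: from one solution to all static spherical vacuum branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tidal charges of Sgr A* and M87* have been bounded with the Reissner–Nordström metric, which is one of infinitely many static solutions of the vacuum brane equations. We show that the shadow size bounds the local tidal charge at the photon sphere for any static spherical metric with non-negative scalar curvature and circular orbits outside that sphere. Neither an equation of state nor a null, weak, strong or dominant energy condition is assumed. The bound is explicit, and in the observed range every smaller charge occurs, so it is the complete constraint. For current data it exceeds the Reissner–Nordström limit by at most about 5%.

## 1. Introduction

In 1973 J. M. Bardeen calculated the dark region that a black hole leaves on a luminous background [1]. The Event Horizon Telescope (EHT) published images of M87* in 2019 and of Sgr A* in 2022 [2], and the size of this region became a test of metrics. The test is simplest for the Reissner–Nordström (RN) metric, $-g_{tt}=1-2M/r+q/r^2$. With $G=c=M=1$, A. F. Zakharov [3] expressed its critical impact parameter as

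$$\xi_{\rm cr}^2=\frac{8q^2-36q+27+(9-8q)^{3/2}}{2(1-q)}. \tag{1}$$

Interpreting $q$ as a tidal charge, he obtained $-0.27<q<0.25$ for Sgr A* and $-1.22\le q\le0.814$ for M87* [4]. Related constraints are given in Refs. [5, 6], and rotating versions of the same metric are studied in Ref. [7].

All these estimates presuppose one radial profile of the tidal field. Below we find what remains of them when the profile is arbitrary.

## 2. Vacuum branes and earlier bounds on shadows

On a vacuum Randall–Sundrum brane $G_{\mu\nu}=-\mathcal E_{\mu\nu}$, where $\mathcal E_{\mu\nu}$ is a traceless projection of the bulk Weyl tensor [8]. The only closed equation on the brane is therefore $R=0$. Dadhich et al. [9] obtained the RN metric by adding the condition $g_{tt}g_{rr}=-1$. Other solutions were found by Casadio et al. [10], and Bronnikov et al. [11] showed that the general solution contains a free function. Images are calculated for such solutions one at a time (see, for example, Ref. [12]).

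General bounds have relied on energy conditions. Hod [13] used the dominant and trace conditions to bound the photon sphere. Yang and Lü [14] proved $r_{\rm sh}\le3\sqrt3M$ under the weak and strong conditions. The Weyl term need not obey them, and Chakraborty [15] noted that this obstructs the usual argument with the Hawking–Geroch mass on a brane. Recently Walia et al. [16] related shadows to local stresses. Their general formula contains an integral over the unknown exterior, and their observational bound on the local density assumes $g_{tt}g_{rr}=-1$.

We avoid these assumptions by constructing a different monotonic mass. The strategy follows Geroch's monotonicity argument and Bartnik's idea of minimizing mass at fixed boundary data [17].

## 3. Shadows for black holes with a variable charge

We write the metric as

$$ds^2=-N^2dt^2+dl^2+r^2d\Omega^2,$$

where $N(l)$ and $r(l)$ are positive, continuously differentiable and piecewise smooth. A prime denotes $d/dl$. Let

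$$v=\frac{rN'}{N},\quad w=r',\quad \eta=v+2w,\quad D=w-v,\quad \xi=\frac rN .$$

Then $r\xi'=D\xi$, and the scalar curvature satisfies

$$r\eta'=1-v^2-vw-w^2-\tfrac12r^2R. \tag{2}$$

We define the *local tidal charge* by

$$q(r)=-r^4G^r{}_r=r^2(1-w^2-2vw). \tag{3}$$

On a vacuum brane it equals $r^4\mathcal E^r{}_r$. For the RN metric it is the constant $q$. Our assumptions are the following.

1. As $l\to\infty$, we have $r\to\infty$, $N\to1$, $v=M/r+o(1/r)$ and $w=1-\gamma M/r+o(1/r)$. We put $M_*=\lim r(2-\eta)=(2\gamma-1)M$ and assume $M_*>0$.
2. There is a photon sphere, where $v=w$, and $0<v<w$ everywhere outside it. Since $v/w$ is the squared orbital speed, this says that timelike circular orbits exist at all larger radii.
3. $R\ge0$ outside the photon sphere.

Here $M$ is the Keplerian mass and $\gamma$ is the post-Newtonian parameter, so $M_*=M$ when $\gamma=1$. Let $q_{\rm ph}$ and $\xi_{\rm cr}$ be the values of $q$ and $\xi$ at the photon sphere, and put $y=\xi_{\rm cr}/M_*$. Rays with impact parameter above $\xi_{\rm cr}$ are turned back, so $r_{\rm sh}\le\xi_{\rm cr}$.

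For $-1/\sqrt3<\beta<1$, let $\alpha$ be the positive root of $\alpha^2+\alpha\beta+\beta^2=1$, and put

$$\lambda=2\alpha+\beta=\sqrt{4-3\beta^2},\qquad \nu=\alpha+2\beta,\qquad \coth L=\lambda .$$

A function $Q(y)$, $y>1$, is defined parametrically by

$$y=\frac{e^{\lambda L}}{\nu\sinh L},\qquad Q=\frac{3\alpha\beta}{\nu^2}\,e^{2(\alpha+\beta)L}. \tag{4}$$

**Main result.** *Under assumptions 1–3, for $y>1$,*

$$q_{\rm ph}\le M_*^2\,Q(y). \tag{5}$$

*The function $Q$ decreases for $y\ge y_1\approx2.554$, so $y$ may be replaced by $r_{\rm sh}/M_*$ whenever $r_{\rm sh}\ge y_1M_*$. For every $y$,*

$$q_{\rm ph}\le\tfrac13(2+\sqrt3)^{2/\sqrt3}M_*^2\approx1.525\,M_*^2. \tag{6}$$

*Conversely, for $y>3.63$, equality in (5) is attained by a black hole with $R=0$ and $r_{\rm sh}=\xi_{\rm cr}$. Every smaller $q_{\rm ph}$ is attained by such a black hole with any prescribed $M>0$, in particular with $\gamma=1$.*

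Inequality (6) replaces the RN threshold $9/8$ for the existence of a photon sphere. Since $Q(3\sqrt3)=0$, a shadow larger than $3\sqrt3M_*$ requires positive radial pressure at the photon sphere itself.

## 4. A monotonic mass

For an auxiliary number $\phi>0$, put $u=\ln N$, $\chi=\ln\phi$ and $\rho=\sqrt{u^2+u\chi+\chi^2}$. Define

$$\Psi=rN\phi\,(2\cosh\rho-\eta),\qquad \mu=\min_{\phi\ge0}\Psi . \tag{7}$$

The function $\Psi$ extends continuously to $\phi=0$ with the value $r\sqrt N$, and it tends to infinity with $\phi$. Both limits are locally uniform in $l$. The minimum therefore exists and is continuous in $l$.

We show that **$\mu$ is non-decreasing wherever $R\ge0$ and $\eta\ge0$.** Let

$$C=\cosh\rho,\quad S=\frac{\sinh\rho}{\rho},\quad p=S(2u+\chi),\quad \tau=S(u+2\chi),\quad T=2C+\tau .$$

Then $\partial_u(2C)=p$, $\partial_\chi(2C)=\tau$, and

$$p^2-p\tau+\tau^2=3(C^2-1),\qquad \partial_\chi\Psi=rN\phi\,(T-\eta). \tag{8}$$

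At fixed $\phi$, Eq. (2) gives

$$\partial_l\Psi=N\phi\left[2C(v+w)+pv-w^2-2vw-1+\tfrac12r^2R\right].$$

We substitute $w=(\eta-v)/2$ and $\eta=T+\Delta$. Using (8) and $p-\tau/2=\tfrac32Su$, we obtain

$$\partial_l\Psi=N\phi\left[\tfrac34(v+Su)^2+\tfrac12r^2R-\tfrac12\Delta(\tau+v)-\tfrac14\Delta^2\right]. \tag{9}$$

At a minimum with $\phi>0$ we have $\Delta=0$, so $\partial_l\Psi\ge0$. At $\phi=0$ we have $\partial_l\Psi=\eta\sqrt N/2\ge0$.

If $\phi_l$ is a minimizer at $l$, then for small $h>0$

$$\mu(l)-\mu(l-h)\ge\Psi(l,\phi_l)-\Psi(l-h,\phi_l).$$

The continuous function $\mu$ thus has a non-negative lower left derivative on each smooth piece, and it is non-decreasing.

Finally, $\Psi|_{\phi=1}=r(1-N)^2+rN(2-\eta)\to M_*$ at infinity. Hence, on and outside the photon sphere,

$$\mu\le M_*. \tag{10}$$

## 5. Kaluza–Klein solitons as extremal metrics

The extremal metrics are four-dimensional sections of the solitons of Gross and Perry and of Davidson and Owen [18]. Equivalently, they are Brans solutions with $\omega=0$ [19]. Their fifth dimension is unrelated to the Randall–Sundrum bulk. For $X>k>0$ and $Y=\sqrt{X^2-k^2}$, they are

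$$N=\Big(\frac{X-k}{X+k}\Big)^{\alpha/2},\quad r=Y\Big(\frac{X+k}{X-k}\Big)^{(\alpha+\beta)/2},\quad dl=\frac{r\,dX}{Y}. \tag{11}$$

Here $v=\alpha k/Y$ and $w=[X-(\alpha+\beta)k]/Y$. Substitution in (2) gives $R=0$, and the masses are $M=\alpha k$ and $M_*=\nu k$. The photon sphere is at $X=\lambda k$, and assumption 2 holds.

For any metric, define

$$x=N^2\left(1-\eta^2/3\right).$$

At a photon sphere $x=q_{\rm ph}/\xi_{\rm cr}^2$, by (3). Using $\lambda^2-1=3\alpha(\alpha+\beta)$, we find at the photon sphere of (11)

$$N=\bar N\equiv e^{-\alpha L},\quad \eta=3\alpha\sinh L,\quad x=\frac{\beta\bar N^2}{\alpha+\beta},\quad \frac{M_*}{\xi_{\rm cr}}=\kappa\equiv\nu e^{-\lambda L}\sinh L . \tag{12}$$

Thus (4) reads $y=1/\kappa$ and $Q=x/\kappa^2$, and these metrics give equality in (5).

Parametrize the family by $d\alpha=-\nu\,d\theta$ and $d\beta=\lambda\,d\theta$. Then $d\lambda=-3\beta\,d\theta$, $d\nu=3\alpha\,d\theta$ and $dL=\beta\,d\theta/[\alpha(\alpha+\beta)]$, so

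$$\frac{d\ln\kappa}{d\theta}=\frac{3W}{\nu},\qquad \frac{dx}{d\theta}=\frac{2\bar N^2W}{\alpha+\beta},\qquad W=\alpha+\beta\nu L .$$

Clearly $W>0$ for $\beta\ge0$. For $\beta<0$ it is also positive, since $\alpha>1$, $0<\nu<1$ and $L<1$.

Consequently $x$ increases from $x_0=-(2+\sqrt3)^{-2/\sqrt3}\approx-0.219$ to $1$, while $\kappa$ increases from $0$ to $1$. We may regard $\kappa$ and $\bar N$ as functions of $x$. They satisfy

$$\kappa=\tfrac23(\bar N^2+x)\frac{d\kappa}{dx},\qquad \frac{d\kappa}{dx}>0. \tag{13}$$

Next we show that **$\mu=\xi\kappa(x)$ whenever $N=\bar N(x)$ and $\eta\ge0$.** In this case $N$ and $\eta$ have the values (12). At $\chi=-\beta L$ we have $\rho=L$ and $T=(2\lambda-\nu)\sinh L=\eta$. This is a stationary point of $\Psi$, with value $\xi\kappa$. We must check that it is the global minimum.

Put $\zeta=\chi+u/2$ and $b^2=3u^2/4$, so that $\rho^2=\zeta^2+b^2$. Expansion in $b^2$ gives

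$$C=\cosh\zeta+\sum_{j\ge1}\frac{b^{2j}}{4^j\,j!\,(j-1)!}\int_{-1}^1(1-\sigma^2)^{j-1}e^{\zeta\sigma}d\sigma .$$

Each coefficient follows from the preceding one by applying $(2\zeta)^{-1}\partial_\zeta$ and integrating by parts. Hence $T=2(C+\partial_\zeta C)$ is a positive superposition of exponentials, and it is convex in $\chi$.

At the stationary point $\zeta=-\nu L/2$. Using $\lambda\nu=2+3\alpha\beta$, we find

$$\partial_\chi T=\frac{\sinh L}{2}\Big(\lambda\nu^2-2\nu+\frac{3\alpha^2}{L}\Big)=\frac{3\alpha W\sinh L}{2L}>0 .$$

By convexity, $T-\eta$ is positive to the right of this point. To the left it changes sign at most once, from positive to negative. By (8), the only competing minimum is at $\phi=0$, where $\Psi=\xi\bar N^{3/2}$.

Since $\nu/2\le e^{\nu/2-1}$,

$$\frac{\kappa}{\bar N^{3/2}}=\frac{\nu\,e^{L(1-\nu/2)}}{\lambda+1}\le\frac{2\,e^{(L-1)(1-\nu/2)}}{\lambda+1}.$$

For $\beta\le0$ this is less than one, because $L<1$. For $\beta>0$, put $\delta=\lambda-1\in(0,1)$. Then $L\le1/\delta$, $\alpha\le\delta$ and $2-\nu=3\alpha^2/(2+\nu)\le\delta^2$. Therefore

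$$(L-1)(1-\nu/2)\le\tfrac12\delta(1-\delta)\le\ln(1+\delta/2),$$

and the ratio is again at most one. The stationary point is thus the global minimum.

## 6. Derivation of the bound

We first prove that

$$M_*\ge\xi_{\rm cr}\,\kappa(x_{\rm ph})\qquad\text{if } x_{\rm ph}>x_0. \tag{14}$$

Assumption 2 gives $N<1$, so $x<1$ everywhere. There are two cases.

**Case 1: $N\ge\bar N(x)$ at the photon sphere.** Consider the auxiliary metric with constant $\xi$ and $x$ defined by

$$r=\xi N,\qquad v=w=\sqrt{(1-x/N^2)/3}.$$

It is well defined for $N\ge\bar N$, since $\bar N^2>x$. For this metric $r\eta'=x/N^2=1-3w^2$, so $R=0$ by (2). Section 4 then shows that $\mu$, at fixed $\xi$ and $x$, is non-decreasing in $N$. At the photon sphere, therefore, $\mu\ge\xi_{\rm cr}\kappa(x_{\rm ph})$, and (10) gives (14).

**Case 2: $N<\bar N(x)$ at the photon sphere.** Take the maximal interval, starting there, on which $x>x_0$ and $N<\bar N(x)$. Equation (2) gives

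$$rx'=-\tfrac23D(N^2+x)+\tfrac29N^2\eta D^2+\tfrac13N^2\eta\,r^2R .$$

The last two terms are non-negative. With (13) we obtain

$$r(\xi\kappa)'\ge\tfrac23\,\xi D\,\frac{d\kappa}{dx}\,(\bar N^2-N^2)\ge0 .$$

The interval is finite, because $x\to-1/3<x_0$ at infinity. It cannot end at $x=x_0$, where $\kappa$ vanishes. It therefore ends at a point with $N=\bar N(x)$. At that point $M_*\ge\mu=\xi\kappa\ge\xi_{\rm cr}\kappa(x_{\rm ph})$, which proves (14).

Now let $y>1$, and choose $x$ with $\kappa(x)=1/y$. Since $\kappa$ increases, (14) implies $x_{\rm ph}\le x$. Multiplication by $\xi_{\rm cr}^2$ gives (5).

Equation (13) also yields

$$\frac{dQ}{dy}=-\frac23\,y\bar N^2\,\frac{\alpha-\beta}{\alpha+\beta}.$$

So $Q$ has its maximum at $\alpha=\beta=1/\sqrt3$, which defines $y_1$, and it decreases for larger $y$. This maximum is the constant in (6). For $y\le1$ we have directly $q_{\rm ph}<\xi_{\rm cr}^2\le M_*^2$. This proves (5) and (6).

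## 7. Black holes with a prescribed shadow and charge

To prove the converse, we use the fact that $R=0$ is a linear equation once $N(r)$ is chosen [11]. Let

$$V=\frac vw=\frac{d\ln N}{d\ln r},\qquad f=r\left(1-\frac{\eta^2}{4}\right).$$

Equation (2) with $R=0$ becomes

$$\frac{df}{dr}=\frac{3V^2}{2(2+V)}-\frac{V(1+2V)}{2+V}\,\frac fr,\qquad f(r_{\rm ph})=\frac{r_{\rm ph}}4+\frac{3q_{\rm ph}}{4r_{\rm ph}}. \tag{15}$$

At $f=r$ the right side equals $-V/2$, so the inequality $f<r$ is preserved outwards. Take any continuous, piecewise smooth $V$ with $V(r_{\rm ph})=1$, with $0<V<1$ outside, and with $rV\to M$. For $q_{\rm ph}<r_{\rm ph}^2$ it defines a vacuum exterior with

$$M_*=f(r_{\rm ph})e^{-I(r_{\rm ph})}+\int_{r_{\rm ph}}^\infty\frac{3V^2e^{-I}}{2(2+V)}\,dr,\qquad I(r)=\int_r^\infty\frac{V(1+2V)}{2+V}\frac{d\tilde r}{\tilde r}. \tag{16}$$

Here $0\le I\le\int_{r_{\rm ph}}^\infty V\,dr/r=\ln(\xi_{\rm cr}/r_{\rm ph})$.

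Start with the metric (11) having the required $\xi_{\rm cr}$ and $M_*$. Keep its $V$ and $r_{\rm ph}$, and lower $q_{\rm ph}$ to the required value. This preserves $\xi_{\rm cr}$ and strictly lowers (16).

Beyond a large radius $r_1$, replace $V$ by the sum of two parts, each carrying half of the original $\int_{r_1}^\infty V\,dr/r$:

- a positive tail, uniformly $O(1/r)$, which matches $V$ at $r_1$ and has $rV\to M$ for the prescribed $M$;
- a bump of fixed shape in $r/r_2$ and amplitude $O(1/r_1)$, supported on $[r_2,2r_2]$ with $r_2\ge r_1$.

Again $\xi_{\rm cr}$ is preserved. For $r_2=r_1$, the value (16) changes by $O(1/r_1)$, so it stays below the required mass if $r_1$ is large. As $r_2\to\infty$, it grows without bound. By continuity, some $r_2$ gives exactly the required $M_*$.

It remains to supply a horizon. If $y>3.63$, then $\beta<1/\sqrt{13}$, and

$$z\equiv q_{\rm ph}/r_{\rm ph}^2\le\beta/(\alpha+\beta)<1/4 .$$

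Inside the photon sphere take the RN metric with charge $q_{\rm ph}$ and mass $m=r_{\rm ph}(1+2z)/3$, and rescale its time to match $N$. Then $r$, $r'$, $N$ and $N'$ are continuous, so there is no surface layer.

Since $m^2-q_{\rm ph}=r_{\rm ph}^2(1-z)(1-4z)/9>0$, there is a non-degenerate horizon. The derivative $d\xi/dr$ has the sign of $(r-r_{\rm ph})(r-2zr_{\rm ph})$, which is negative between the horizon and $r_{\rm ph}$. Hence $r_{\rm sh}=\xi_{\rm cr}$. The same interior can be attached to the unmodified metric (11), which gives equality in (5). The main result is proved.

## 8. Constraints on local charges for M87* and Sgr A*

We adopt $\gamma=1$, as in the far field of the Randall–Sundrum model [20]. A lower limit on $r_{\rm sh}/M$ then gives an upper limit on $q_{\rm ph}/M^2$ through (4). The first row of the table uses the diameter $51.8\pm2.3\,\mu$as in the same way as Ref. [4]. The next two use the calibrated intervals of Ref. [6].

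| Data | Lower limit on $r_{\rm sh}/M$ | $\beta$ | RN only, Eq. (1) | Any profile, Eq. (5) |
|---|---|---|---|---|
| Sgr A* [4] | 4.965 | 0.031 | 0.253 | 0.255 |
| Sgr A*, $1\sigma$ [6] | 4.55 | 0.094 | 0.637 | 0.655 |
| Sgr A*, $2\sigma$ [6] | 4.21 | 0.154 | 0.882 | 0.926 |
| M87* [4, 5] | 4.313 | 0.135 | 0.814 | 0.849 |

The upper limits thus survive almost unchanged. By Section 7, the shadow and the mass alone give no lower limit. One is recovered in either of two situations.

**Weak tidal fields.** Let $R=0$, and let $N$, $v$ and $w$ differ from their Schwarzschild values by $O(\varepsilon/r)$. At $\phi=1$ we have $\tau=Su$, and both $v+Su$ and $\Delta$ vanish for the Schwarzschild metric. Integration of (9) gives $M_*=\Psi|_{\phi=1}+O(\varepsilon^2)$.

At the photon sphere $\Psi|_{\phi=1}=\xi_{\rm cr}(N+N^3-\sqrt3N^2\sqrt{1-z})$, and $N=1/\sqrt3+O(\varepsilon)$. Since $N+N^3-\sqrt3N^2=3^{-3/2}+(N-1/\sqrt3)^3$, we obtain

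$$q_{\rm ph}=6M_*^2\Big(1-\frac{\xi_{\rm cr}}{3\sqrt3M_*}\Big)+O(\varepsilon^2).$$

To first order, the shadow measures the charge at the photon sphere, whatever its profile elsewhere.

**A monotonic charge.** Let $R=0$ and $P\equiv G^r{}_r-G^t{}_t\le0$, and let $q(r)$ have a finite limit $q_\infty$. The field equations and the Bianchi identity give

$$P=-\frac{2N}{r}\Big(\frac wN\Big)',\qquad q'=-r^3PD .$$

Hence $w\le N$ and $q\le q_\infty$. Equation (3) then implies

$$\frac{d(rN^2)}{dr}=\frac{N^2}{w^2}\Big(1-\frac q{r^2}\Big)\ge1-\frac{q_\infty}{r^2}.$$

Integration from infinity gives $N^2\le1-2M/r+q_\infty/r^2$. For $q_\infty\le0$, therefore, $\xi_{\rm cr}$ is at least the value (1) with charge $q_\infty$. If this photon sphere casts the shadow, the data of Ref. [4] for Sgr A* give $q_\infty>-0.27M^2$ together with $q_{\rm ph}<0.26M^2$.

If instead $P\ge0$, then $q$ decreases outwards, and the upper limit (5) holds at every radius outside the photon sphere.

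## 9. Conclusion

The upper limit on a tidal charge does not depend on the RN form of the metric. With the slightly larger function (4), it holds at the photon sphere of every metric satisfying assumptions 1–3, and it cannot be improved in this class. It also applies in general relativity to any matter whose density is at least the sum of its three pressures. The lower limit needs additional information about the tidal field.

We have not treated rotation, and the numerical limits inherit the published calibration of the ring against the shadow. Inequality (5) holds for any bulk. Its optimality refers to the brane equations, since we have not shown that the metrics of Section 7 extend to a regular bulk.
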